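\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\af}{a^{\mathrm{free}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{Extremal solutions of the crossing equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crossing equation, conformal bootstrap, extremal measure, exponential type}

\begin{document}

\begin{abstract}
We study positive measures that solve the crossing equation of one-dimensional conformal field theory and have the largest possible mass at a given point. We prove that every such measure is discrete and has the spectral density of a generalized free field, which settles a problem left open by Her\v{c}ek and Levine. Its atoms are zeros of an analytic extremal functional, obtained as a limit of the functionals used in the numerical bootstrap.
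\end{abstract}

\maketitle

\section{Introduction}

Fix $p>0$. The conformal block of dimension $x>0$ is the function
$$G_x(z)=z^x\,{}_2F_1(x,x;2x;z),\qquad 0<z<1,$$
and $G_0=1$. We call a positive measure $a$ on $(0,\infty)$ a \emph{solution} if it vanishes near the origin, the function $\GG=1+\int G_x\,da(x)$ is finite on $(0,1)$, and
\begin{equation}\label{cross}
z^{-p}\GG(z)=(1-z)^{-p}\GG(1-z).
\end{equation}
This is the crossing equation for a field of dimension $\Delta_\phi=p/2$ on a line. The support of $a$ is called the spectrum, and its masses are the squared OPE coefficients. The basic examples are the generalized free boson and fermion. Their spectra are $\{p+2n\}_{n\ge0}$ and $\{p+1+2n\}_{n\geq0}$, and in both cases the mass at $x$ is
$$\af(x)=\frac{2\,\Gamma(x)^2\,\Gamma(x+p-1)}{\Gamma(p)^2\,\Gamma(2x-1)\,\Gamma(x-p+1)}.$$

The problem of OPE maximization can be stated as follows. Let $S\subset(0,\infty)$ be a closed subset of $\R$ that contains a half-line, and let $\Delta_*\in S$. Let $\sigma$, the source, be a finite positive measure with compact support in $(0,\infty)$, possibly zero. A positive measure $b$ on $S$ is \emph{feasible} if $\sigma+b$ is a solution. It is \emph{extremal} if no feasible measure has a larger mass at $\Delta_*$. What does an extremal measure look like?

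The numerical bootstrap \cite{RRTV} replaces \eqref{cross} by finitely many of its derivatives at $z=1/2$. The extremal functional method of El-Showk and Paulos \cite{EP} rests on the expectation that the resulting spectra approximate a discrete and sparse solution of the full equation. For the free fields this was confirmed by the explicit functionals of Maz\'a\v{c} and Paulos \cite{Maz,MP1,MP2}. Interacting extremal solutions were found numerically by Paulos and Zan \cite{PZ}. Ghosh, Paulos and Suchel \cite{GPS} conjectured that they always approach a free field at large dimensions. Their existence was proved only recently.

\begin{theorem}[Her\v{c}ek and Levine \cite{HL}]
Let $\Delta_*\ge p/\sqrt2$, let $S=[\Delta_*,\infty)$, and let $\sigma$ be concentrated on $(0,\Delta_*)$. If there is a feasible measure, then there is an extremal one.
\end{theorem}

The measure given by this theorem could have a continuous part. Whether it is discrete and sparse, and whether there is an extremal functional, are left open in \cite{HL}. Our main result answers the first question for all $p$, $S$, $\Delta_*$ and $\sigma$.

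\begin{restatable}{theorem}{sparse}\label{sparse}
Every extremal measure has the form $\sum_{n\geq1} a_n\delta_{\Delta_n}$, where $a_n>0$, $\Delta_1<\Delta_2<\cdots$ and $\Delta_n/n\to2$. Moreover,
\begin{equation*}
\sum_{\Delta_n\ge p+1}\frac1n\left(|\Delta_{n+1}-\Delta_n-2|^2+\left|\frac{a_n}{\af(\Delta_n)}-1\right|\right)<\infty .
\end{equation*}
\end{restatable}

In particular $\Delta_{n+1}-\Delta_n\to2$ and $a_n/\af(\Delta_n)\to1$ outside a set of indices of density zero. This is an averaged form of the conjecture of \cite{GPS}. No solution has a spectrum of smaller density, see Section~\ref{local}.

We turn to the second question. A \emph{derivative functional} is a finite sum $\Lambda f=\sum_{j\text{ odd}}c_jf^{(j)}(1/2)$ with real $c_j$. We identify it with the function
$$\omega(\zeta)=\Lambda(z^{-p}G_\zeta),\qquad \Re\zeta>0,$$
together with the number $\omega(0)=\Lambda(z^{-p})$. By \eqref{cross}, every solution satisfies $\omega(0)+\int\omega\,da=0$.

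We say that $\omega$ is a \emph{limit functional} if there are derivative functionals $\omega_k$, all non-negative on a common half-line, such that $\omega_k\to\omega$ locally uniformly in $\Re\zeta>0$ and $\omega_k(0)$ tends to a number $\omega(0)$. By Fatou's lemma, every solution then satisfies
\begin{equation}\label{fatou}
\omega(0)+\int\omega\,da\le0 .
\end{equation}
Thus limit functionals give bounds in the same way as derivative functionals do.

\begin{restatable}{theorem}{functional}\label{functional}
Suppose that an extremal measure exists, and let $M$ be its mass at $\Delta_*$. Then there are $\lambda\in\{0,1\}$ and a limit functional $\omega$, not identically zero in $\Re\zeta>0$, such that
$$\omega\ge0\ \text{ on }S,\qquad \omega(\Delta_*)\ge\lambda,\qquad \omega(0)+\int\omega\,d\sigma=-\lambda M .$$
Every extremal measure is concentrated on $\{\Delta_*\}\cup\{\omega=0\}$. If $\lambda=0$, then every feasible measure is concentrated on $\{\omega=0\}$.
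\end{restatable}

If $\lambda=1$, then \eqref{fatou} gives the sharp bound $b(\{\Delta_*\})\le M$, so the dual problem attains its optimum. The next statement shows that this is the case for the family of problems studied in \cite{PZ}, where $\sigma=0$ and $S=[\Delta_*,\infty)$, as long as $\Delta_*<p+1$. It also shows that the functionals of the numerical bootstrap converge along subsequences.

\begin{restatable}{theorem}{attained}\label{attained}
Let $0<g<p+1$. If $\sigma=0$ and $S\supset[g,\infty)$, then $\lambda=1$ in Theorem~\ref{functional}. Moreover, the derivative functionals with $\omega\ge0$ on $[g,\infty)$ and $\omega(0)=-1$ form a locally bounded family in $\Re\zeta>0$.
\end{restatable}

The main step is a bound for the majorant of all derivative functionals that are non-negative on a half-line, proved in Section~\ref{majorant}. Such bounds have a classical use in moment problems. They show that limits of test functions remain analytic (M.~Riesz \cite{Rie}), and this forces extreme measures to be discrete (de Branges \cite{dB}; see Mitkovski and Poltoratski \cite{MiP} for measures with prescribed signs). Those arguments divide a test function by a linear factor, an operation that is not available for \eqref{cross}. We use instead the expansion of a block in the crossed channel, and the positivity of the free solutions.

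\section{Preliminaries}\label{prelim}

Along with $z$ we use the variables $y$, $v$ and $\beta$ defined by
$$y=\frac z{1-z},\qquad v=\frac2z-1=1+\frac2y=\cosh\beta .$$
The map $z\mapsto1-z$ becomes $y\mapsto1/y$, and \eqref{cross} reads $\GG(y)=y^p\GG(1/y)$. We normalize blocks, functionals and solutions by
$$q_\zeta=\frac{\Gamma(\zeta)^2}{2\Gamma(2\zeta)}G_\zeta,\qquad u(\zeta)=\frac{\Gamma(\zeta)^2}{2\Gamma(2\zeta)}\,\omega(\zeta),\qquad d\mu=\frac{2\Gamma(2x)}{\Gamma(x)^2}\,da .$$
Then $q_\zeta=Q_{\zeta-1}(v)$ is the Legendre function of the second kind. We recall some standard formulas, see \cite[Ch.~14, 15]{DLMF}.

For $\Re\zeta>0$ and $\Re\beta>0$, Euler's integral gives
\begin{equation}\label{euler}
q_\zeta=e^{-\zeta\beta}\int_0^1\frac{t^{\zeta-1}\,dt}{\sqrt{(1-t)(1-te^{-2\beta})}} .
\end{equation}
Hence $|q_x(\beta)|\le q_x(\Re\beta)$ for $x>0$. It also follows that for a derivative functional of order $L$,
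\begin{equation}\label{apriori}
u(\zeta)=O\big(|\zeta|^Le^{-\beta_0\Re\zeta}\big),\qquad \cosh\beta_0=3,
\end{equation}
in every half-plane $\Re\zeta\ge c>0$.

For real $\beta$ the integral \eqref{euler} equals $\int_\beta^\infty e^{-(\zeta-1/2)t}(2\cosh t-2\cosh\beta)^{-1/2}dt$. Inverting this Abel transform we get
\begin{equation}\label{abel}
e^{-x\beta}=-\frac{\sqrt2}{\pi}\,e^{-\beta/2}\sinh\beta\int_0^\infty Q_{x-1}'(v+s)\frac{ds}{\sqrt s},\qquad x,\beta>0 .
\end{equation}

For $\Re\gamma>0$ the powers of $y$ and $z$ have the expansions (see e.g.\ \cite{HvR})
\begin{equation}\label{powers}
y^\gamma=\sum_{j\ge0}c_j(\gamma)q_{\gamma+j},\qquad z^\gamma=\sum_{j\ge0}(-1)^jc_j(\gamma)q_{\gamma+j},
\end{equation}
where
$$c_j(\gamma)=\frac{2(2\gamma+2j-1)\Gamma(2\gamma+j-1)}{\Gamma(\gamma)^2\,j!}.$$
The free fields are $\GG=1+y^p\pm z^p$. Their average $1+y^p$ corresponds to the measure $\mu_0=\sum_{n\ge0}w(p+n)\delta_{p+n}$, where
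$$w(\zeta)=\frac{2(2\zeta-1)\Gamma(\zeta+p-1)}{\Gamma(p)^2\,\Gamma(\zeta-p+1)} .$$
In the half-plane $\Re\zeta\ge p+1$ this function is analytic, $|w|\asymp|\zeta|^{2p-1}$ and $w'/w=O(1/|\zeta|)$. Note that $\mu/w=2a/\af$.

For $0<\Re\zeta<1$ put
$$\Phi_\zeta(s)=\frac{\Gamma(s+\zeta)\Gamma(s+1-\zeta)}{\Gamma(s+1)^2}.$$
The logarithmic series of $Q_{\zeta-1}(1+2y)$ at $y=0$ is the sum of the residues of $-\frac12\Gamma(-s)^2\,\Gamma(\zeta+s)\,y^s/\Gamma(\zeta-s)$ at $s=0,1,2,\dots$. By the reflection formula, for $0<y<1$ and $0<r<\min(\Re\zeta,1-\Re\zeta)$,
\begin{equation}\label{logseries}
Q_{\zeta-1}(1+2y)=\oint_{|\xi|=r}\frac{i\sin\pi(\zeta-\xi)}{4\sin^2\pi\xi}\sum_{k\ge0}(-1)^k\Phi_\zeta(k+\xi)\,y^{k+\xi}\,d\xi .
\end{equation}
The Ferrers function $\mathsf Q_{\zeta-1}$ is the mean of the two boundary values of $Q_{\zeta-1}$ on $(-1,1)$. Therefore $\mathsf Q_{\zeta-1}(1-2z)$ is given by \eqref{logseries} with $(-1)^ky^{k+\xi}$ replaced by $z^{k+\xi}$.

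The following lemma is a version of the Plancherel--P\'olya inequality for a half-plane.

\begin{lemma}\label{PP}
Let $f$ be analytic in $\Re\zeta\ge R>0$ and satisfy a bound of the form \eqref{apriori} there. Put $t_n=R+n+\frac12$ and $V=\int_\R|f(R+it)|e^{-2\pi|t|}dt$. Then
$$\Big|\int_R^\infty f-\sum_{n\ge0}f(t_n)\Big|\le V,\qquad \sum_{n\ge2}\max_{|\zeta-t_n|\le1}|f(\zeta)|\le C\Big(\int_R^\infty|f|+V\Big),$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The first inequality follows from the Abel--Plana formula
$$\sum_{n\geq0} f(t_n)-\int_R^\infty f=-i\int_0^\infty\frac{f(R+it)-f(R-it)}{e^{2\pi t}+1}\,dt .$$
For the second one put $e_\pm(t)=(e^{\pm2\pi it}-e^{\pm3\pi it})/(2\pi^2t^2)$. These functions have simple poles at $0$ with residues $\pm1/(2\pi i)$. Their sum $k$ is entire and is $O(1/(1+|t|^2))$ for $|\Im t|\le1$. Rotating the ray $(R,\infty)$ up for $e_+$ and down for $e_-$, we obtain
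$$f(\zeta)=\int_R^\infty f(t)k(t-\zeta)\,dt-\sum_\pm\int_R^{R\pm i\infty}f(t)e_\pm(t-\zeta)\,dt,\qquad \Re\zeta>R .$$
If $|\zeta-t_n|\le1$ and $n\ge2$, then the last two integrals are $O(V/n^2)$. It remains to sum over $n$.
\end{proof}

\section{A bound for the majorant and its consequences}\label{majorant}

We first show that crossing recovers a functional in a vertical strip from its behavior near the points $p+n$. Put $c_0=\frac14\min(p,1)$.

\begin{lemma}\label{interp}
Let $0<c\le c_0$, $r=c/4$ and $c\le\Re\zeta\le1-c$. There are functions $B_n(\zeta,\xi)$, analytic in $|\xi|\le r$ except for a pole of order at most two at $\xi=0$, such that every derivative functional satisfies
\begin{align}
u(\zeta)&=-\sum_{n\ge0}\oint_{|\xi|=r}B_n(\zeta,\xi)\,u(p+n+\xi)\,d\xi,\label{I1}\\
\Lambda\big(\mathsf Q_{\zeta-1}(1-2z)\big)&=\sum_{n\ge0}(-1)^n\oint_{|\xi|=r}B_n(\zeta,\xi)\,u(p+n+\xi)\,d\xi .\label{I2}
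\end{align}
For some $C$ and $A\ge1$ that depend only on $p$ and $c$,
\begin{equation}\label{Bn}
|B_n(\zeta,\xi)|\le C|\zeta|^Ae^{\pi|\Im\zeta|}(n+1)^{2p-1-2r},\qquad|\xi|=r .
\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma=p+\xi$ and define
$$B_n=\frac{i\sin\pi(\zeta-\xi)}{4\sin^2\pi\xi}\sum_{k=0}^n(-1)^k\Phi_\zeta(k+\xi)\,c_{n-k}(\gamma+k).$$
The bound \eqref{Bn} for $n=0$ follows from Stirling's formula. For $n\ge1$ the last sum is $2(2\gamma+2n-1)T_n$, where
$$T_n=\sum_{k=0}^n(-1)^k\Phi_\zeta(k+\xi)\frac{\Gamma(2\gamma+n+k-1)}{\Gamma(\gamma+k)^2(n-k)!}.$$
Let $\Phi_*(s)=\Gamma(\gamma+s)^2/\big(\Gamma(s+1)\Gamma(2\gamma+s)\big)$. The same sum with $\Phi_*(k)$ in place of $\Phi_\zeta(k+\xi)$ vanishes, because it is a multiple of the $n$-th difference of a polynomial of degree $n-1$. So we may replace $\Phi_\zeta(k+\xi)$ by $\Psi(k)$, where
$$\Psi(s)=\Phi_\zeta(s+\xi)-\Phi_*(s).$$

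The function $\Psi$ is analytic in $\Re s\ge-2r$, since $3r<\min(c,p)$. When $|s|$ exceeds a large multiple of $|\zeta|^2$, both terms of $\Psi$ are equal to $s^{-1}+O(|\zeta|^2|s|^{-2})$. On the line $s=-2r+it$ the exponential factors in Stirling's formula for $\Phi_\zeta$ have a bounded product, so both terms are bounded by a power of $|\zeta|+|t|+1$. Together these facts give
$$|\Psi(-2r+it)|\le C|\zeta|^A(1+|t|)^{-2}.$$

Now consider the function
$$\frac{\pi\,\Psi(s)\,\Gamma(2\gamma+n+s-1)}{\sin(\pi s)\,\Gamma(\gamma+s)^2\,\Gamma(n+1-s)}=(-1)^n\Psi(s)\frac{\Gamma(s-n)\Gamma(s+2\gamma+n-1)}{\Gamma(s+\gamma)^2}.$$
In $\Re s\ge-2r$ it is $O(|s|^{-3})$ at infinity, its only poles are at $s=0,\dots,n$, and its residues add up to $T_n$. Put $\theta=\Re\gamma-2r\in[p-3r,p-r]$. On the line $s=-2r+it$,
$$\frac1{|\sin(\pi s)\,\Gamma(\gamma+s)^2|}\le C(1+|t|)^{1-2\theta},\qquad\left|\frac{\Gamma(2\gamma+n+s-1)}{\Gamma(n+1-\bar s)}\right|\le C(n+|t|)^{2\theta-2}.$$
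Since $|\Gamma(n+1-\bar s)|=|\Gamma(n+1-s)|$, integration over this line gives
$$|T_n|\le C|\zeta|^A\int_\R(n+|t|)^{2\theta-2}(1+|t|)^{-1-2\theta}dt\le C|\zeta|^An^{2\theta-2}.$$
This proves \eqref{Bn}.

Multiply \eqref{logseries} by $y^p$ and expand each power $y^{\gamma+k}$ by \eqref{powers}. We obtain
\begin{equation}\label{tchannel}
y^pQ_{\zeta-1}(1+2y)=\oint_{|\xi|=r}\sum_{n\ge0}B_n(\zeta,\xi)\,q_{p+n+\xi}\,d\xi .
\end{equation}
Indeed, by \eqref{Bn} and \eqref{euler} the series converges locally uniformly in $\Re\beta>0$. For fixed $\xi$ the two integrands are $z^\gamma$ times power series in $z$, and each coefficient involves only finitely many terms. So the rearrangement is valid for small $z$, and \eqref{tchannel} extends to $0<z<1$ by analyticity. In the same way, $z^p\mathsf Q_{\zeta-1}(1-2z)$ is given by \eqref{tchannel} with $B_n$ replaced by $(-1)^nB_n$.

Multiply both identities by $z^{-p}$ and apply $\Lambda$. The left side of \eqref{tchannel} becomes $\Lambda\big((1-z)^{-p}q_\zeta(1-z)\big)=-u(\zeta)$, and we get \eqref{I1} and \eqref{I2}.
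\end{proof}

The next statement says that a functional which is eventually non-negative is controlled by $\omega(0)$ and by its values on one compact set.

\begin{theorem}\label{maj}
For every $R_0>0$ there is a compact set $K\subset\{\Re\zeta>0\}$ with non-empty interior and the following property. If a derivative functional is non-negative on $[R_0,\infty)$ and $|\omega(0)|+\max_K|u|\le1$, then
\begin{equation}\label{sumbound}
\sum_{n\ge0}(n+1)^{2p-1}\max_{|\xi|\le c_0/4}|u(p+n+\xi)|\le C,
\end{equation}
and for every $c>0$
\begin{equation}\label{typebound}
|u(\zeta)|\le C|\zeta|^Ae^{\pi|\Im\zeta|},\qquad\Re\zeta\ge c .
\end{equation}
The constants depend only on $p$, $R_0$ and $c$.
\end{theorem}

\begin{proof}
Choose $R\in p+\frac12+\Z$ with $R\ge\max(R_0,p+1)$. Let $K_0$ be the rectangle $2c_0\le\Re\zeta\le R+3$, $|\Im\zeta|\le1$. Put $x_n=p+n$ and
$$m=\max_{K_0}|u|,\qquad\Sigma=\sum_{x_n>R+2}x_n^{2p-1}\max_{|\zeta-x_n|\le1}|u(\zeta)| .$$
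The sum $\Sigma$ is finite by \eqref{apriori}, and the sum in \eqref{sumbound} is at most $C(m+\Sigma)$. By Lemma~\ref{interp}, for $c\le c_0$,
\begin{equation}\label{step1}
|u(\zeta)|\le C(m+\Sigma)\,|\zeta|^Ae^{\pi|\Im\zeta|}
\end{equation}
in the strip $c\le\Re\zeta\le1/2$. The same bound holds on $[1/2,\infty)$ by the definition of $m$ and $\Sigma$. Applying the Phragm\'en--Lindel\"of principle to $u(\zeta)\zeta^{-A}e^{\pm i\pi\zeta}$ in the quadrants $\Re\zeta\ge1/2$, $\pm\Im\zeta\ge0$, we see that \eqref{step1} holds for all $\Re\zeta\ge c$. So it is enough to bound $\Sigma$.

Apply Lemma~\ref{PP} to $f=wu$. Since $\mu_0$ comes from a solution, $\sum_nf(x_n)=-\omega(0)$. Since $f\ge0$ on $[R,\infty)$,
$$\int_R^\infty|f|\le\sum_{x_n>R}f(x_n)+V\le|\omega(0)|+Cm+V .$$
The second part of the lemma now gives
\begin{equation}\label{step2}
\Sigma\le C\big(|\omega(0)|+m+V\big).
\end{equation}
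By \eqref{step1} with $c=c_0$, for every $H\geq1$,
$$V\le C\max_{|t|\le H}|u(R+it)|+C(m+\Sigma)\int_{H}^\infty t^{A+2p}e^{-\pi t}dt .$$
Fix $H$ so large that the term containing $\Sigma$ contributes at most $\Sigma/2$ to the right side of \eqref{step2}. Then $\Sigma\le C(|\omega(0)|+\max_K|u|)$, where $K$ is the union of $K_0$ and the segment $[R-iH,R+iH]$.
\end{proof}

It follows that every limit functional satisfies \eqref{sumbound} and \eqref{typebound} with some constants. Another consequence is a uniqueness theorem. It is a form, for limit functionals, of the completeness of the fermionic basis in \cite{MP2}.

\begin{proposition}\label{fermion}
If a limit functional has a zero of order at least two at each of the points $p+1+2j$, $j\ge0$, then it vanishes identically in $\Re\zeta>0$.
\end{proposition}

\begin{proof}
Let $c_0\le\Re\zeta\le1-c_0$. The odd part of $\mathsf Q_{\zeta-1}$ is $d(\zeta)O_\zeta$, where $O_\zeta$ is the odd solution of Legendre's equation with $O_\zeta'(0)=1$, and
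$$d(\zeta)=\mathsf Q'_{\zeta-1}(0)=\sqrt\pi\,\sin\frac{\pi\zeta}2\cdot\frac{\Gamma(\frac{1+\zeta}2)}{\Gamma(\frac\zeta2)}=\frac{\Gamma(\frac{1+\zeta}2)^2}{\Gamma(\frac\zeta2)^2}\cdot\frac{\pi^{3/2}}{\Gamma(\frac{1+\zeta}2)\Gamma(1-\frac\zeta2)} .$$
Both $O_\zeta$ and the last fraction are invariant under $\zeta\mapsto1-\zeta$. Adding \eqref{I1} and \eqref{I2} for the approximating functionals $\Lambda_k$, we get
$$u_k(\zeta)+d(\zeta)\Lambda_k\big(O_\zeta(1-2z)\big)=-2\sum_{n\text{ odd}}\oint B_n(\zeta,\xi)\,u_k(p+n+\xi)\,d\xi .$$
Each integral tends to zero as $k\to\infty$, because the double zeros of $u$ cancel the poles of $B_n$. By \eqref{sumbound} and the factor $(n+1)^{-2r}$ in \eqref{Bn}, the tails of the series are small uniformly in $k$. Hence the right side tends to zero, and $u/d$ is invariant under $\zeta\mapsto1-\zeta$.

Consequently the function
$$h(\zeta)=u(\zeta)\left(\frac{\Gamma(\frac\zeta2)\,\Gamma(\frac{p+\zeta}2)\,\Gamma(\frac{p+1-\zeta}2)}{\Gamma(\frac{1+\zeta}2)}\right)^2,$$
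which is analytic in $\Re\zeta>0$, satisfies $h(\zeta)=h(1-\zeta)$ and extends to an entire function. For large $|\zeta|$ with $\Re\zeta\ge1/2$,
$$|h(\zeta)|\asymp|u(\zeta)|\,|\zeta|^{2p-2}\,\big|\cos\tfrac\pi2(\zeta-p)\big|^{-2}.$$
By \eqref{typebound}, and the maximum principle near the zeros of the cosine, $h$ is a polynomial. By \eqref{sumbound}, $h(p+2j)\to0$. Thus $h=0$.
\end{proof}

\section{Extremal functionals}\label{dual}

We need to pass from the truncated crossing equations to the full one.

\begin{lemma}\label{trunc}
For $L=1,3,5,\dots$ let $b_L$ be a finitely supported positive measure on $S$ such that $\omega(0)+\int\omega\,d(\sigma+b_L)=0$ for all derivative functionals of order at most $L$. If the masses $b_L((0,p+1))$ are bounded, then a subsequence of $b_L$ converges vaguely to a feasible measure.
\end{lemma}

\begin{proof}
Expanding the blocks in powers of $z$, write
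$$z^{-p}\Big(1+\int G_x\,d(\sigma+b_L)\Big)=\int z^\alpha\,d\nu_L(\alpha).$$
Here $\nu_L$ is a positive measure on $[-p,\infty)$ that dominates a translate of $b_L$, and the masses $\nu_L([-p,1))$ are bounded. The hypothesis says that
\begin{equation}\label{binom}
\int\binom\alpha j2^{-\alpha}d\nu_L(\alpha)=0,\qquad j=1,3,\dots,L .
\end{equation}
The case $j=1$ shows that $\int2^{-\alpha}d\nu_L\le C$. Since $|\binom\alpha j|\le Cj^p$ for $-p\le\alpha\le j$, it follows that
\begin{equation}\label{binom2}
\int_{\alpha>j}\binom\alpha j2^{-\alpha}d\nu_L(\alpha)\le Cj^p,\qquad j=1,3,\dots,L .
\end{equation}
On $[2j,2j+4]$ the integrand is at least $1/(32j+16)$. Hence $\nu_L([-p,2j])\le Cj^{p+2}$ for $j\le L$.

Pass to a subsequence for which $b_L\to b$ vaguely. Then $\nu_L$ tends vaguely to the measure $\nu$ associated with $b$, and $\nu$ has polynomial growth. So $\int z^\alpha d\nu$ is finite and analytic on $(0,1)$. The bound \eqref{binom2} for $j+2$ allows us to pass to the limit in \eqref{binom}. Thus all odd derivatives of $\int z^\alpha d\nu$ vanish at $1/2$, which is \eqref{cross}.
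\end{proof}

\functional*

\begin{proof}
Let $b_*$ be extremal. Choose $R_0>\max(\Delta_*,p+1)$ with $[R_0,\infty)\subset S$. Let $\chi$ be the indicator of $(0,R_0)$ and put $D=1+\int\chi\,db_*$. We write $\omega_\sigma=\omega(0)+\int\omega\,d\sigma$.

Let $W_L(x)$ be the vector of the derivatives of $z^{-p}G_x$ at $1/2$ of odd orders up to $L$. Consider the convex cone of all triples $(\int W_L\,db,\,s,\,t)$, where $b$ is a finitely supported positive measure on $S$, $s\ge\int\chi\,db$ and $t\le b(\{\Delta_*\})$. Let $0<\eta<1$. For some $L$ the point
$$\Big(-W_L(0)-\int W_L\,d\sigma,\ D,\ M+\eta\Big)$$
lies outside this cone. Otherwise Lemma~\ref{trunc} would give a feasible measure with mass at least $M+\eta$ at $\Delta_*$.

Separating the point from the cone, we find a derivative functional $\Lambda$ and numbers $\kappa,\lambda\ge0$, not all three zero, such that
$$\omega+\kappa\chi\ge\lambda\mathbf 1_{\{\Delta_*\}}\ \text{ on }S,\qquad-\omega_\sigma+\kappa D\le\lambda(M+\eta).$$
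Integrating the first inequality against $b_*$ gives $-\omega_\sigma+\kappa(D-1)\ge\lambda M$. Therefore
\begin{equation}\label{slack}
\kappa\le\lambda\eta,\qquad|\omega_\sigma+\lambda M|\le D\lambda\eta .
\end{equation}
If $\lambda=0$, then $\kappa=0$ and so $\Lambda\ne0$. In that case $u\not\equiv0$, since by \eqref{powers} the sum $\sum_j c_j(\gamma)u(\gamma+j)$ equals $\Lambda(z^{-p}y^\gamma)$, which is a non-zero polynomial in $\gamma$.

Let $K$ be the set from Theorem~\ref{maj}, enlarged to contain $\supp\sigma$. We can normalize so that $\lambda+\max_K|u|=1$. By \eqref{slack}, $\omega(0)$ is then bounded independently of $\eta$. Also $\omega\ge0$ on $[R_0,\infty)$. By Theorem~\ref{maj} and Montel's theorem, we may pass to the limit along a sequence $\eta\to0$.

We obtain a limit functional $\omega$ and a number $\lambda\geq0$ such that $\omega\ge0$ on $S$, $\omega(\Delta_*)\ge\lambda$, $\omega_\sigma=-\lambda M$ and $\lambda+\max_K|u|=1$. In particular $\omega\not\equiv0$. If $\lambda>0$, we divide by $\lambda$.

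By \eqref{fatou}, every feasible $b$ satisfies
$$\lambda\, b(\{\Delta_*\})+\int_{S\setminus\{\Delta_*\}}\omega\,db\le\int\omega\,db\le\lambda M .$$
This implies both assertions about supports.
\end{proof}

\attained*

\begin{proof}
Let $\omega$ be a limit functional with $\omega\ge0$ on $[g,\infty)$ and $\omega(0)=0$. By \eqref{fatou} for the free fermion, $\omega$ vanishes at all points $p+1+2j$. These points are interior to $[g,\infty)$, so the zeros are multiple, and $\omega\equiv0$ by Proposition~\ref{fermion}. This excludes $\lambda=0$.

Now suppose that the family in the statement is not locally bounded. By Theorem~\ref{maj} it contains a sequence with $\max_K|u_k|\to\infty$. Divide by this maximum and apply Theorem~\ref{maj} again. A subsequence converges to a limit functional with $\omega(0)=0$, $\omega\ge0$ on $[g,\infty)$ and $\max_K|u|=1$. We have just seen that this is impossible.
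\end{proof}

\section{Local distribution of a solution}\label{local}

In this section $a$ is an arbitrary solution, and $\tilde a$ is the restriction of $a/\af$ to $[p+1,\infty)$. We use the Fej\'er kernels
$$F_\alpha(t)=\left(\frac{\sin(\alpha t/2)}{\alpha t/2}\right)^2=\frac1\alpha\int_{-\alpha}^\alpha\Big(1-\frac{|s|}\alpha\Big)e^{-ist}ds,\qquad F=F_\pi .$$

\begin{proposition}\label{law}
There is $\varepsilon\in(0,1)$ such that, as $X\to\infty$,
\begin{equation}\label{locallaw}
\int F(x-X)\,d\tilde a(x)=1+O(X^{-\varepsilon}),
\end{equation}
\begin{equation}\label{globallaw}
\tilde a([X,X+1])=O(1),\qquad\tilde a([0,X])=\frac X2+O(X^{1-\varepsilon}).
\end{equation}
\end{proposition}

\begin{remark*}
By \eqref{locallaw}, an atom of $\tilde a$ at $X$ has mass at most $1+o(1)$. So by \eqref{globallaw} every spectrum has lower density at least $1/2$. Closely related upper and lower bounds at the points $X=p+n$ were proved in \cite{MP2}. For Tauberian results of this kind see \cite{QR2,MZ}. We need a power saving at all real $X$.
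\end{remark*}

\begin{proof}
Choose $0<\delta<p$ such that $a$ vanishes on $(0,\delta)$. The function
$$E=\int q_x\,d(\mu-\mu_0)=\GG-1-y^p$$
satisfies $E(y)=y^pE(1/y)$. We first estimate it as a function of $v$.

By \eqref{euler}, $E$ is analytic in $\Re\beta>0$, so it continues along all paths in $\C\setminus[-1,1]$. For small real $\beta$, crossing gives $\GG=O(\beta^{-2p})$. Recall that $|q_x(\beta)|\le q_x(\Re\beta)$, and note that $\dist(v,[-1,1])\le C\Re\beta$ for bounded $v$. Hence every branch of $E$ satisfies
$$|E(v)|\le C\dist(v,[-1,1])^{-2p}$$
when this distance is at most $1$, and $|E(v)|\le C|v|^{-\delta}$ otherwise.

In the variable $v$, crossing is the involution $v\mapsto(v+3)/(v-1)$. It exchanges $1$ with $\infty$, and $[-1,1]$ with $[-\infty,-1]$. So $E$ also continues along all paths that avoid $(-\infty,-1]\cup\{1\}$. This continuation is $O(|v-1|^{\delta-p})$ for $|v-1|\le1$, and it is $O(\dist(v,(-\infty,-1])^{-2p})$ for bounded $v$ with $|v-1|\ge1$.

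Let $\Im v\ge0$ and $v\neq\pm1$. Apply Cauchy's estimates in the disc of radius $\frac14\min|v\pm1|$ about $v$. We use the first continuation if $\Re v\le-1$ or $|v|\ge4$, and the second one otherwise. For $k=1,2$ this gives
$$|E^{(k)}(v)|\le\begin{cases}C|v-1|^{\delta-p-k}\,|v+1|^{-2p-k},&|v|\le4,\\ C|v|^{-\delta-k},&|v|\ge4.\end{cases}$$
Put $I(v)=\int_0^\infty E'(v+is)s^{-1/2}ds$. Since $|v+is\pm1|\ge\max(|v\pm1|,s)$, for $|v|\le2$ and $k=0,1$ we have
$$|I^{(k)}(v)|\le C|v-1|^{\delta-p-1/2-k}\,|v+1|^{-2p-1-k}.$$

Now integrate \eqref{abel} against $\mu-\mu_0$, rotate the ray of integration, and continue analytically in $\beta$. For $\Re\beta>0$ and $0\le\Im\beta<\pi$ we get
$$Z(\beta):=\int e^{-x\beta}d(\mu-\mu_0)(x)=-\frac{\sqrt2}\pi\,e^{i\pi/4-\beta/2}\sinh\beta\cdot I(\cosh\beta).$$
If $0<\Re\beta\le1$ and $|\Im\beta|\le\pi-\eta$, then $|v|\le2$, $|v-1|\asymp|\beta|^2$ and $|v+1|\ge\eta^2/C$. Using also $Z(\bar\beta)=\overline{Z(\beta)}$, we conclude that in this rectangle
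\begin{equation}\label{Zbound}
|Z'(\beta)|\le C\eta^{-4p-4}\,|\beta|^{2\delta-2p-1}.
\end{equation}

Let $\alpha=\pi-\eta\ge1$ and $X\ge p+2$. By \eqref{Zbound},
$$\Big|\int F_\alpha(x-X)\,xe^{-x/X}d(\mu-\mu_0)\Big|\le\int_{-\alpha}^\alpha\big|Z'(X^{-1}+is)\big|\,ds\le C\eta^{-4p-4}X^{2p-2\delta}.$$
Put $\tilde a_0=\frac12\sum_{n\ge1}\delta_{p+n}$ and
$$\theta_X(x)=\frac{x\,w(x)\,e^{1-x/X}}{X\,w(X)},\qquad x\ge p+1 .$$
The interval $(0,p+1)$ contributes $O(X^{-2})$ to the integral above. Dividing by $Xw(X)$, we obtain
\begin{equation}\label{smoothed}
\int F_\alpha(x-X)\,\theta_X(x)\,d(\tilde a-\tilde a_0)=O\big(\eta^{-4p-4}X^{-2\delta}\big).
\end{equation}
Note that $|\theta_X(x)-1|\le C\min(1,|x-X|/X)$. Thus the case $\alpha=1$ of \eqref{smoothed} gives $\tilde a([X,X+1])=O(1)$.

We also have $|F_\alpha(t)-F(t)|\le C\min(\eta/(1+|t|),\,t^{-2})$. So replacing $F_\alpha\theta_X$ by $F$ in \eqref{smoothed} costs $O(\eta^{1/2}+X^{-1}\log X)$. Since $\sum_{n\in\Z}F(t+n)=2$, we have $\int F(x-X)\,d\tilde a_0=1+O(1/X)$. The choice $\eta=X^{-\delta/(4p+4)}$ now proves \eqref{locallaw}.

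Finally, integrate \eqref{locallaw} in $X$. Since $\int F=2$, $F(t)=O(t^{-2})$ and $\tilde a$ is bounded on unit intervals, we get $2\tilde a([0,X])+O(\log X)=X+O(X^{1-\varepsilon})$.
\end{proof}

\section{Spectra of extremal measures}

Proposition~\ref{law} says that a solution needs at least as many atoms as a free field. The bound \eqref{typebound} leaves no room for more double zeros than that. A comparison of the two facts gives our main result.

\sparse*

\begin{proof}
Let $b$ be extremal, and let $\omega$ be given by Theorem~\ref{functional}. Since $u$ is analytic and not identically zero in $\Re\zeta>0$, the support of $b$ has no finite accumulation points. We apply Proposition~\ref{law} to the solution $\sigma+b$. It shows in particular that the support is infinite.

Put $m_n=a_n/\af(\Delta_n)$. Below we consider only large $n$. The part of $\sigma+b$ in a bounded interval contributes $O(X^{-2})$ to \eqref{locallaw} and can be ignored. For large $n$ the function $u$ is non-negative near $\Delta_n$, so $\Delta_n$ is a zero of order at least two.

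Apply Carleman's formula \cite[Ch.~1]{Boas} to $u(\zeta+1)$ in the right half-plane. With $t_n=\Delta_n-1$, the bound \eqref{typebound} gives
\begin{equation}\label{carleman}
\sum_{t_n<r}\Big(\frac1{t_n}-\frac{t_n}{r^2}\Big)\le\frac12\log r+O(1).
\end{equation}
In particular $\sum_{t_n<r/2}1/t_n=O(\log r)$, and hence $\sum\Delta_n^{-1-\varepsilon}<\infty$. On the other hand, by \eqref{globallaw} and partial summation,
\begin{equation}\label{masses}
\sum_{t_n<r}m_n\Big(\frac1{t_n}-\frac{t_n}{r^2}\Big)=\frac12\log r+O(1).
\end{equation}

Put $e_n=1-m_n+C\Delta_n^{-\varepsilon}$. If $C$ is large, then \eqref{locallaw} at $X=\Delta_n$ gives
\begin{equation}\label{en}
0\le\sum_{k\ne n}m_kF(\Delta_k-\Delta_n)\le e_n .
\end{equation}
Subtracting \eqref{masses} from \eqref{carleman} and letting $r\to\infty$, we obtain by monotone convergence
\begin{equation}\label{summable}
\sum_n\frac{e_n}{\Delta_n}<\infty,\qquad\text{and so}\qquad\sum_n\frac{|1-m_n|}{\Delta_n}<\infty .
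\end{equation}
Hence $\sum_{\Delta_n\le X}|1-m_n|=o(X)$. By \eqref{globallaw}, the number of atoms in $[0,X]$ is $X/2+o(X)$. This means that $\Delta_n/n\to2$.

It remains to treat the gaps $d_n=\Delta_{n+1}-\Delta_n$. They are bounded, since at the midpoint of a gap of length $d$ the integral in \eqref{locallaw} is $O(1/d)$. We claim that
\begin{equation}\label{gaps}
(d_n-2)^2\le C(e_n+e_{n+1}).
\end{equation}
This is clear if $e_n+e_{n+1}\ge1/20$, so assume the opposite.

For $t\notin(1,3)$ we have $F(t-2)=t^2(t-2)^{-2}F(t)\le9F(t)$, and $F(-2)=0$. By \eqref{en}, the atoms outside $(\Delta_n+1,\Delta_n+3)$ contribute at most $9e_n<1/2$ to \eqref{locallaw} at $X=\Delta_n+2$. So this interval contains an atom, and $d_n<3$. Further, $m_{n+1}\ge1-e_{n+1}>1/2$, and \eqref{en} gives $F(d_n)\le2e_n$. Since $(t-2)^2\le CF(t)$ on $[0,3]$, the claim follows.

The theorem now follows from \eqref{summable}, \eqref{gaps} and $\Delta_n\sim2n$.
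\end{proof}

\begin{remark*}
The proof applies to any solution that is eventually concentrated on the zeros of a non-trivial limit functional. Hence $\lambda=1$ in Theorem~\ref{functional}, for any source, as soon as one feasible measure is not discrete or has upper density greater than $1/2$.

We have not proved the pointwise form of the conjecture in \cite{GPS}, which requires $\Delta_n-2n-p$ to converge to an integer, nor the uniqueness of the extremal measure. Also, we obtain equality in \eqref{fatou} only for extremal solutions (and for all feasible ones if $\lambda=0$). Equality for all solutions would be the swapping property of \cite{QR1}, which is not needed for the sharp bound.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, 1968.

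\bibitem{EP} S. El-Showk and M. F. Paulos, \emph{Bootstrapping conformal field theories with the extremal functional method}, arXiv:1211.2810.

\bibitem{GPS} K. Ghosh, M. F. Paulos and N. Suchel, \emph{Solving 1D crossing and QFT$_2$/CFT$_1$}, arXiv:2503.22798.

\bibitem{HL} F. Her\v{c}ek and N. Levine, \emph{Existence of extremal solutions in the 1d conformal bootstrap}, arXiv:2611.09867.

\bibitem{HvR} M. Hogervorst and B. C. van Rees, \emph{Crossing symmetry in alpha space}, arXiv:1702.08471.

\bibitem{Maz} D. Maz\'a\v{c}, \emph{Analytic bounds and emergence of AdS$_2$ physics from the conformal bootstrap}, arXiv:1611.10060.

\bibitem{MP1} D. Maz\'a\v{c} and M. F. Paulos, \emph{The analytic functional bootstrap I: 1D CFTs and 2D S-matrices}, arXiv:1803.10233.

\bibitem{MP2} D. Maz\'a\v{c} and M. F. Paulos, \emph{The analytic functional bootstrap II: Natural bases for the crossing equation}, arXiv:1811.10646.

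\bibitem{MiP} M. Mitkovski and A. Poltoratski, \emph{On the determinacy problem for measures}, Invent. Math. \textbf{202} (2015), 1241--1267.

\bibitem{MZ} B. Mukhametzhanov and A. Zhiboedov, \emph{Analytic Euclidean bootstrap}, arXiv:1808.03212.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PZ} M. F. Paulos and B. Zan, \emph{A functional approach to the numerical conformal bootstrap}, arXiv:1904.03193.

\bibitem{QR1} J. Qiao and S. Rychkov, \emph{Cut-touching linear functionals in the conformal bootstrap}, arXiv:1705.01357.

\bibitem{QR2} J. Qiao and S. Rychkov, \emph{A tauberian theorem for the conformal bootstrap}, arXiv:1709.00008.

\bibitem{RRTV} R. Rattazzi, V. S. Rychkov, E. Tonni and A. Vichi, \emph{Bounding scalar operator dimensions in 4D CFT}, arXiv:0807.0004.

\bibitem{Rie} M. Riesz, \emph{Sur le probl\`eme des moments. Troisi\`eme note}, Ark. Mat. Astr. Fys. \textbf{17} (1923), no.~16.

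\end{thebibliography}

\end{document}
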